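# The central double of a braided Hopf algebra as a composite of two free constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hopf algebra in a braided rigid category $\mathcal B$. Bruguières and Virelizier showed that $X\mapsto X\otimes A\otimes{}^\vee\!A$ is a quasitriangular Hopf monad on the center $\mathcal Z(\mathcal B)$, whose modules form the center of the category of $A$-modules. We give a short, complete proof. The monad is obtained by composing two free-module functors, so none of its axioms has to be checked by computation. One commutation relation then gives all its structure maps explicitly.

## 1. Previous work and what is new

Write $\mathcal B_A$ for the category of right $A$-modules. If $\mathcal B$ has a coend $C$, then $\mathcal Z(\mathcal B_A)$ is the category of modules over a quasitriangular Hopf algebra $D(A)=A\otimes{}^\vee\!A\otimes C$. This generalization of Drinfeld's double is proved in [BV12], using centralizers and distributive laws of Hopf monads and building on Day and Street [DS].

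The main theorem of Bruguières and Virelizier's later paper [BV, Theorem 4.1] removes the coend hypothesis. It replaces $D(A)$ by a Hopf monad $d_A$ on $\mathcal Z(\mathcal B)$, the *central double*. The structure maps are written down first, and the proof is a direct computation left to the reader. That computation must establish:

- the monad, comonoidal and bimonad axioms;
- the Hopf property and the R-matrix axioms;
- that two explicit functors are well defined, mutually inverse, monoidal and braided.

I know of no other proof of this theorem. There are related descriptions by Yetter–Drinfeld modules [Be], [BV, §2], including a recent comonadic one [SY].

**What is new** here is the proof. We factor the forgetful functor as
$$\mathcal Z(\mathcal B_A)\longrightarrow\mathcal E\longrightarrow\mathcal Z(\mathcal B),$$
where $\mathcal E$ forgets the action but keeps the whole half braiding. The left adjoints of the two factors are $-\otimes A$ and ${}^\vee\!A\otimes-$. This gives the monad with no formula for its product, no coend and no distributive law. The longest calculation in the construction (§3) has three lines, and the antipode is used only to know that $\mathcal B_A$ is rigid. The formulas are derived afterwards (§4).

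The individual devices are known.

- The category $\mathcal E$ is Majid's dual of a monoidal functor [Ma].
- Evaluating a half braiding on the regular module is the classical way to obtain a coaction.
- Lemma 1 is the projection formula [BLV, FLP].
- Lemma 3 is an instance of lifting an adjunction to centers, as in Shimizu [Sh] and Flake–Laugwitz–Posur [FLP].

All the lemmas are proved below, and no result of [BV] is used.

## 2. Conventions and statement

Monoidal categories are strict. **Juxtaposition denotes the tensor product** and binds more tightly than composition, which is always written $\circ$. An object also denotes its identity. Thus $sK\circ N\delta$ means $(s\otimes\mathrm{id}_K)\circ(\mathrm{id}_N\otimes\delta)$.

Let $\tau$ be the braiding of $\mathcal B$. Let $(A,m,u,\Delta,\varepsilon,S)$ be a Hopf algebra in $\mathcal B$, with $S$ invertible as in [BV]. Write $A^*={}^\vee\!A$, with evaluation $e:A^*A\to\mathbf 1$ and coevaluation $\iota:\mathbf 1\to AA^*$. The object $A^*$ is an algebra, with unit $\varepsilon^*$ and product $\Delta^*$ defined by
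$$e\circ\varepsilon^*A=\varepsilon,\qquad e\circ\Delta^*A=e\circ A^*eA\circ A^*A^*\Delta .$$

**Modules.** The tensor product of modules $(N,s)$ and $(N',s')$ has action $ss'\circ N\tau_{N',A}A\circ NN'\Delta$. We write $A$ for the regular module, and $\underline Y$ for $Y\in\mathcal B$ with the trivial action $Y\varepsilon$. So $\underline YA$ is the free module on $Y$. The four maps
$$s:\underline NA\to N,\qquad \tau_{Y,A}:\underline YA\to A\underline Y,\qquad \Delta:A\to AA,\qquad\varepsilon:A\to\underline{\mathbf 1}\tag{1}$$
are $A$-linear. This follows from associativity of $s$, naturality of $\tau$, and the bialgebra axioms.

**Centers.** A half braiding on an object $X$ is a natural isomorphism $\sigma_Y:XY\to YX$ with
$$\sigma_{YY'}=Y\sigma_{Y'}\circ\sigma_YY',\qquad\sigma_{\mathbf 1}=X.\tag{2}$$
In the center, $(X,\sigma)(X',\sigma')$ has half braiding $\sigma_YX'\circ X\sigma'_Y$, and the braiding of these two objects is $\sigma_{X'}$. Restriction to trivial modules gives a strict monoidal functor
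$$\mathcal U:\mathcal Z(\mathcal B_A)\to\mathcal Z(\mathcal B),\qquad((M,r),\gamma)\mapsto(M,\sigma),\quad\sigma_Y=\gamma_{\underline Y}.$$

We regard $A$, $A^*$ and all morphisms between their tensor products as lying in $\mathcal Z(\mathcal B)$, through the strict monoidal functor $W\mapsto(W,\tau_{-,W}^{-1})$. For such $W$ and any $(X,\sigma)\in\mathcal Z(\mathcal B)$, both $\sigma_W$ and $\tau_{X,W}$ are isomorphisms $XW\to WX$ in $\mathcal Z(\mathcal B)$, natural in $X$. Indeed, the first is a braiding of $\mathcal Z(\mathcal B)$ and the second is an inverse braiding.

Define the endofunctor $d_A(X)=XAA^*$ of $\mathcal Z(\mathcal B)$. The half braiding of $d_A(X)$ at $Y$ is $\sigma_YAA^*\circ X\tau^{-1}_{Y,AA^*}$.

**Theorem** (Bruguières–Virelizier). *Let $A$ be a Hopf algebra in any braided rigid category $\mathcal B$.*

**(a)** *The endofunctor $d_A$ is a quasitriangular Hopf monad on $\mathcal Z(\mathcal B)$. There is a braided strict monoidal isomorphism $\Psi:\mathcal Z(\mathcal B)^{d_A}\to\mathcal Z(\mathcal B_A)$ such that $\mathcal U\circ\Psi$ is the forgetful functor.*

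**(b)** *The functor $\Psi$ is the identity on morphisms. It sends $((M,\sigma),\rho)$ to $((M,r),\gamma)$, where*
$$r=\rho\circ MA\varepsilon^*,\qquad\gamma_{(N,s)}=s\ell\circ N\iota M\circ\sigma_N,\qquad\ell=\rho\circ MuA^*\circ\tau^{-1}_{M,A^*}.$$
*Its inverse is given by*
$$\sigma_Y=\gamma_{\underline Y},\qquad\rho=eM\circ A^*\gamma_A\circ\tau_{M,A^*}u\circ rA^*.$$

**(c)** *Under the isomorphism $\kappa_X=\tau_{XA,A^*}:d_A(X)\to A^*XA$, the unit, product, comonoidal structure and R-matrix of $d_A$ are given by formulas (11) below.*

We use three pieces of general background.

**(F1) Rigidity and antipodes** (see [BV12, §1]). The category $\mathcal B_A$ is rigid, and the center of a rigid category is rigid. In a rigid category, a natural transformation satisfying (2) is automatically invertible. Put $m^{\rm op}=m\circ\tau_{A,A}^{-1}$ and $\Delta^{\rm op}=\tau_{A,A}^{-1}\circ\Delta$. Then $(A,m^{\rm op},\Delta)$ and $(A,m,\Delta^{\rm op})$ are Hopf algebras for the inverse braiding, with antipode $S^{-1}$.

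**(F2) Beck's theorem** [ML, VI.7]. If a functor $U$ has a left adjoint and creates coequalizers of $U$-split pairs, then the comparison functor to the modules over its monad is an isomorphism of categories.

**(F3) Structures on a monad** ([Mo], [BV07, §§2, 3, 8]). Let $T$ be any monad on a monoidal category $\mathcal D$, and write $\pi_M$ for the action of a $T$-module $M$.

- Monoidal structures on $\mathcal D^T$ with strict monoidal forgetful functor correspond bijectively to bimonad structures $(T_2,T_0)$, by $\pi_{MM'}=\pi_M\pi_{M'}\circ T_2(M,M')$ and $\pi_{\mathbf 1}=T_0$.
- Braidings $c$ on $\mathcal D^T$ then correspond bijectively to R-matrices, by $c_{M,M'}=\pi_{M'}\pi_M\circ R_{M,M'}$.
- If $\mathcal D$ is rigid, a bimonad $T$ is a Hopf monad exactly when $\mathcal D^T$ is rigid.

## 3. Construction of the monad

**Lemma 1.** *Let $K\in\mathcal B$, let $\widetilde K=\underline KA$ be the free module, and put $j=Ku:K\to\widetilde K$. For all modules $N$ and $P$, the map $g\mapsto g\circ jN$ is a bijection $\mathcal B_A(\widetilde KN,P)\to\mathcal B(KN,P)$.*

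*Proof.* Let $N^*$ be a left dual of $N$ in $\mathcal B_A$. It is also a left dual in $\mathcal B$. The map in question is the composite
$$\mathcal B_A(\widetilde KN,P)\cong\mathcal B_A(\widetilde K,PN^*)\cong\mathcal B(K,PN^*)\cong\mathcal B(KN,P).\qquad\square$$

Let $\mathcal E$ be the category of pairs $(K,\gamma)$, where $K\in\mathcal B$ and the $\gamma_N:KN\to NK$ are morphisms of $\mathcal B$, natural in $N\in\mathcal B_A$ and satisfying (2). Its morphisms are the morphisms of $\mathcal B$ that commute with $\gamma$.

Forgetting the action gives a functor $\mathcal Z(\mathcal B_A)\to\mathcal E$. Setting $\sigma_Y=\gamma_{\underline Y}$ gives a functor $\mathcal E\to\mathcal Z(\mathcal B)$, since $\sigma$ is invertible by (F1). Their composite is $\mathcal U$.

**Lemma 2.** *The category $\mathcal E$ is isomorphic, over $\mathcal Z(\mathcal B)$, to the category of left $A^*$-modules in $\mathcal Z(\mathcal B)$. Hence $\mathcal E\to\mathcal Z(\mathcal B)$ has left adjoint $X\mapsto A^*X$.*

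*Proof.* Given $(K,\gamma)$, put $\delta=\gamma_A\circ Ku:K\to AK$. Write the naturality of $\gamma$ for each of the four maps (1), and insert $u$ in the factor $A$ of the source. This gives, in order,
$$\gamma_N=sK\circ N\delta\circ\sigma_N,\tag{3}$$
$$A\sigma_Y\circ\delta Y=\tau_{Y,A}K\circ Y\delta\circ\sigma_Y,\tag{4}$$
$$A\delta\circ\delta=\Delta K\circ\delta,\qquad\varepsilon K\circ\delta=K.\tag{5}$$
Equation (4) says that $\delta$ is a morphism of $\mathcal Z(\mathcal B)$, and (5) says that it is a coaction.

Conversely, let $\delta$ be a coaction on $(K,\sigma)$ in $\mathcal Z(\mathcal B)$, and define $\gamma$ by (3). It is natural in $N$, and it satisfies $\gamma_{\underline Y}=\sigma_Y$ and $\gamma_A\circ Ku=\delta$. It is multiplicative by (4) and then (5):
$$\begin{aligned}
N\gamma_{N'}\circ\gamma_NN'
&=ss'K\circ NAN'\delta\circ N(A\sigma_{N'}\circ\delta N')\circ\sigma_NN'\\
&=ss'K\circ N\tau_{N',A}AK\circ NN'(A\delta\circ\delta)\circ\sigma_{NN'}\\
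&=\gamma_{NN'}.
\end{aligned}$$
By (3) and the definitions of $\sigma$ and $\delta$, a morphism commutes with $\gamma$ exactly when it commutes with $\sigma$ and $\delta$. So $\mathcal E$ is the category of left $A$-comodules in $\mathcal Z(\mathcal B)$.

Finally, in any monoidal category, left $A$-coactions $\delta$ correspond to left $A^*$-actions $\ell$ by transposition:
$$\ell=eK\circ A^*\delta,\qquad\delta=A\ell\circ\iota K.\tag{6}$$
This proves the lemma. $\square$

**Lemma 3.** *The functor $\mathcal Z(\mathcal B_A)\to\mathcal E$ has a left adjoint $(K,\gamma)\mapsto(\widetilde K,\widetilde\gamma)$, which lifts the free-module adjunction. Moreover, $\mathcal U(\widetilde K,\widetilde\gamma)$ is the tensor product $(K,\sigma)A$ in $\mathcal Z(\mathcal B)$.*

*Proof.* By Lemma 1 there is a unique $A$-linear map $\widetilde\gamma_N:\widetilde KN\to N\widetilde K$ with
$$\widetilde\gamma_N\circ jN=Nj\circ\gamma_N.\tag{7}$$
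Naturality of $\widetilde\gamma$ and the identities (2) are equalities of $A$-linear maps out of modules of the form $\widetilde KN$. By Lemma 1 we may check them after precomposing with $jN$. Then (7) reduces them to the same properties of $\gamma$. For example,
$$N\widetilde\gamma_{N'}\circ\widetilde\gamma_NN'\circ jNN'=NN'j\circ N\gamma_{N'}\circ\gamma_NN'=\widetilde\gamma_{NN'}\circ jNN'.$$
By (F1), $\widetilde\gamma$ is a half braiding. By (7), $j$ is a morphism of $\mathcal E$.

Now let $(M,\beta)\in\mathcal Z(\mathcal B_A)$. Let $g:\widetilde K\to M$ be the $A$-linear extension of a morphism $f:K\to M$ of $\mathcal B$. By Lemma 1 and (7),
$$\beta_N\circ gN=Ng\circ\widetilde\gamma_N\iff\beta_N\circ fN=Nf\circ\gamma_N .$$
So $g$ is a morphism of $\mathcal Z(\mathcal B_A)$ exactly when $f$ is a morphism of $\mathcal E$. This is the adjunction.

The half braiding of $(K,\sigma)A$ is $\sigma_YA\circ K\tau^{-1}_{Y,A}$. It is $A$-linear as a map $\underline KA\underline Y\to\underline Y\,\underline KA$, by (1), and it satisfies (7). Hence it equals $\widetilde\gamma_{\underline Y}$. $\square$

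**Lemma 4.** *The functor $\mathcal U$ creates coequalizers of $\mathcal U$-split pairs.*

*Proof.* Take a parallel pair with target $((M,r),\gamma)$, and let $q:(M,\sigma)\to(Q,\sigma^Q)$ be a split coequalizer of its image. Tensoring preserves split coequalizers. So there are unique morphisms $r^Q$ and $\gamma_N^Q$ of $\mathcal B$ with
$$r^Q\circ qA=q\circ r,\qquad\gamma^Q_N\circ qN=Nq\circ\gamma_N.$$
The module axioms for $r^Q$, the linearity and naturality of $\gamma^Q$, the identities (2), and $\gamma^Q_{\underline Y}=\sigma^Q_Y$ are all equalities of maps with a source of the form $QW$. Each follows from the same equality for $M$ by cancelling the epimorphism $qW$. With (F1), this shows that $q$ lifts uniquely to $\mathcal Z(\mathcal B_A)$.

The same cancellation shows that a map $h$ out of $Q$ respects actions and half braidings whenever $h\circ q$ does. So the lift is a coequalizer. $\square$

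**Proof of (a).** By Lemmas 2 and 3, $\mathcal U$ has a left adjoint, and its monad is the functor
$$T(X)=A^*XA.$$
At an object $((M,r),\gamma)$, the counits of the two adjunctions are $\ell:A^*M\to M$ and $r:MA\to M$. In particular, both are morphisms of $\mathcal Z(\mathcal B)$. By Lemma 4 and (F2), the comparison functor
$$\mathcal Z(\mathcal B_A)\to\mathcal Z(\mathcal B)^T,\qquad((M,r),\gamma)\mapsto((M,\sigma),\ r\circ\ell A)\tag{8}$$
is an isomorphism over $\mathcal Z(\mathcal B)$.

Use (8) to carry the braided rigid structure of $\mathcal Z(\mathcal B_A)$ to $\mathcal Z(\mathcal B)^T$. The forgetful functor is strict monoidal because $\mathcal U$ is. By (F3), $T$ is a quasitriangular Hopf monad and (8) is a braided strict monoidal isomorphism.

Any natural isomorphism of endofunctors $\phi:T\to T'$ transports all of this to $T'$, an action $\pi$ becoming $\pi\circ\phi^{-1}$. Since $d_A\cong T$ through $\kappa$, part (a) follows. $\square$

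## 4. The explicit formulas

In (8), $A^*$ acts before $A$. We now choose the isomorphism $T\cong d_A$ so that $A$ acts first, matching the order of the factors in $XAA^*$.

Define $a,a':A^*A\to A^*$ by
$$e\circ aA=e\circ A^*m,\qquad e\circ a'A=e\circ A^*m^{\rm op}.$$
These are right actions of $(A,m)$ and $(A,m^{\rm op})$ respectively, being the transposes of the left regular actions. For $(X,\sigma)\in\mathcal Z(\mathcal B)$, moving $A$ past $X$ gives right actions of the same two algebras on $A^*X$:
$$p_X=aX\circ A^*\sigma_A,\qquad p'_X=a'X\circ A^*\tau_{X,A}.$$
Define natural endomorphisms of $A^*XA$ in $\mathcal Z(\mathcal B)$ by
$$\theta_X=p_XA\circ A^*X\Delta^{\rm op},\qquad\theta'_X=p'_XA\circ A^*X\Delta .$$

Both are invertible. To see this, take any algebra and coalgebra structures on $A$, with coproduct $\Delta_1$ and convolution $*$, and let $(P,p)$ be a right module. For $f:A\to A$ put $t(f)=pA\circ PfA\circ P\Delta_1$. The module and coalgebra axioms give $t(g)\circ t(f)=t(f*g)$ and $t(u\circ\varepsilon)=\mathrm{id}$. In both of our cases, (F1) shows that $t(\mathrm{id}_A)$ has inverse $t(S^{-1})$.

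We therefore have an explicit natural automorphism of $T$:
$$\xi_X=\theta_X\circ(\theta'_X)^{-1}=p_XA\circ A^*X\Delta^{\rm op}\circ p'_XA\circ A^*X(S^{-1}A\circ\Delta).$$
For vector spaces and $X=\mathbf 1$, this is the familiar map $f\otimes h\mapsto f(h_{(3)}\,?\,S^{-1}h_{(1)})\otimes h_{(2)}$ of the Drinfeld double.

**Lemma 5.** *Every $((M,r),\gamma)\in\mathcal Z(\mathcal B_A)$ satisfies $r\circ\ell A=\ell\circ A^*r\circ\xi_M$.*

*Proof.* The $A$-linearity of $\gamma_A$, precomposed with $MuA$, reads
$$\gamma_A\circ rA\circ M\Delta=mr\circ A\tau_{M,A}A\circ\delta\Delta.\tag{9}$$
On the left, substitute (3) and use $\sigma_A\circ rA=Ar\circ\sigma_AA\circ M\tau^{-1}_{A,A}$, which holds because $r$ is a morphism of $\mathcal Z(\mathcal B)$. On the right, use $A\tau_{M,A}\circ\delta A=\tau_{A,A}^{-1}M\circ A\delta\circ\tau_{M,A}$, which is naturality of $\tau$. We get
$$(mM\circ A\delta)\circ Ar\circ\sigma_AA\circ M\Delta^{\rm op}
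=Ar\circ(m^{\rm op}M\circ A\delta)A\circ\tau_{M,A}A\circ M\Delta.$$
Apply the transposition $f\mapsto eM\circ A^*f$ to both sides. By the definitions of $a$, $a'$ and $\ell$,
$$eM\circ A^*(mM\circ A\delta)=\ell\circ aM,\qquad eM\circ A^*(m^{\rm op}M\circ A\delta)=\ell\circ a'M.\tag{10}$$
So the result is $\ell\circ A^*r\circ\theta_M=r\circ\ell A\circ\theta'_M$. $\square$

**Proof of (b).** Transport $T$ along $\xi$. This gives a quasitriangular Hopf monad $T'$, again with $T'(X)=A^*XA$. By (8) and Lemma 5, it acts on an object of $\mathcal Z(\mathcal B_A)$ by
$$\pi_M=\ell\circ A^*r.$$
Give $d_A$ the structure transported from $T'$ along $\kappa^{-1}$. Its action is
$$\rho=\pi_M\circ\kappa_M=\ell\circ\tau_{M,A^*}\circ rA^*.$$
By (6), this is the stated formula for $\Psi^{-1}$. Inserting $\varepsilon^*$ in $\rho$ recovers $r$, and inserting $u$ recovers $\ell\circ\tau_{M,A^*}$. Then (3) and (6) recover $\gamma$. This is the stated formula for $\Psi$. $\square$

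**Proof of (c).** Put $b_X=p_XA^*\circ A^*X\iota:A^*X\to A^*XA^*$. For $X=(X,\sigma)$ and $Y$ in $\mathcal Z(\mathcal B)$, we claim that the structure maps of $T'$ are
$$\boxed{\begin{aligned}
\eta_X&=\varepsilon^*Xu,\\
\mu_X&=\Delta^*Xm\circ A^*\xi_{XA},\\
T'_0&=e\circ A^*(u\circ\varepsilon),\\
T'_2(X,Y)&=b_{XA}YA\circ A^*X\tau_{Y,A}A\circ A^*XY\Delta,\\
R_{X,Y}&=\varepsilon^*Y\iota Xu\circ\sigma_Y.
\end{aligned}}\tag{11}$$

The right-hand sides are natural in $X$ and $Y$. For any monad $(T',\mu,\eta)$, a natural transformation $\phi:G\to T'$ is determined by the maps $\pi_M\circ\phi_M$, as $M$ ranges over the modules. Indeed,
$$\phi_X=\mu_X\circ\phi_{T'(X)}\circ G(\eta_X),$$
and $\mu_X$ is the action of the free module. The same argument applies in two variables. So it is enough to show that the right-hand sides of (11) have the correct effect on objects $M,M'$ of $\mathcal Z(\mathcal B_A)$.

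*Unit and counit.* We have $\pi_M\circ\varepsilon^*Mu=M$. The unit object has $r=\varepsilon$ and $\delta=u$, so $\pi_{\mathbf 1}=e\circ A^*(u\circ\varepsilon)$.

*Product.* Use Lemma 5 and naturality of $\xi$ at $r$, and then associativity of $\ell$ and $r$:
$$\begin{aligned}
\pi_M\circ T'(\pi_M)&=\ell\circ A^*(r\circ\ell A\circ A^*rA)\\
&=\ell\circ A^*(\ell\circ A^*r\circ A^*rA\circ\xi_{MA})\\
&=\pi_M\circ\Delta^*Mm\circ A^*\xi_{MA}.
\end{aligned}$$

*Coproduct.* The coaction of $MM'$ is $\gamma_AM'\circ M\delta'$. By (3) and (10), $eM\circ A^*\gamma_A=\ell\circ p_M$. Hence (6) gives $\ell_{MM'}=\ell\ell'\circ b_MM'$. It follows that
$$\pi_{MM'}=\ell\ell'\circ b_MM'\circ A^*rr'\circ A^*M\tau_{M',A}A\circ A^*MM'\Delta.$$
By naturality of $b$ at $r$, the first three factors compose to $\pi_M\pi_{M'}\circ b_{MA}M'A$, as required.

*R-matrix.* By (3) and (6), the braiding of $M$ with $M'$ is
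$$\gamma_{M'}=r'\ell\circ M'\iota M\circ\sigma_{M'}=\pi_{M'}\pi_M\circ\varepsilon^*M'\iota Mu\circ\sigma_{M'}.$$

This proves (11), and with it the theorem. $\square$

**Remark.** In [BV] the structure maps are displayed as string diagrams. Our formulas are derived independently and are not a transcription of those diagrams. The only freedom in such formulas is the identification of the free object with $XAA^*$. Indeed, any monad with the properties in (a) is a monad of $\mathcal U$, and (F3) then forces its comonoidal structure and R-matrix. By uniqueness of adjoints, it is a transport of $T$ along a natural isomorphism. The proof of (a) covers every such transport.

## 5. The two companion results of [BV]

For completeness, we recall how the other conclusions of [BV] follow. The arguments in this section are essentially theirs.

**The monad $d_A$ need not come from a Hopf algebra.** Let $q\in\Bbbk$ be a primitive $n$-th root of unity, with $n\ge2$. Let $\mathcal B$ be the category of finite-dimensional $\mathbb Z/n$-graded vector spaces, with braiding $v\otimes w\mapsto q^{|v||w|}w\otimes v$. Let $A=\Bbbk[x]/(x^n)$, with $x$ primitive of degree $1$.

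Take $M=\Bbbk$ in degree $0$, with half braiding $\sigma_Y(y)=q^{|y|}y$. If $M$ were a $d_A$-module, the grading would force $r=\varepsilon$ and $\delta=u$. Then (3) and (9) would give $\sigma_A=\mathrm{id}_A$, contradicting $\sigma_A(x)=qx$. So $M$ carries no $d_A$-action. A monad given by tensoring with a Hopf algebra, however, acts on every object through the counit.

**The cross product.** Suppose $\mathcal B$ has a coend $C$. By [BV12], the forgetful functors from $\mathcal Z(\mathcal B)$ and $\mathcal Z(\mathcal B_A)$ to $\mathcal B$ are monadic, with quasitriangular Hopf monads $-\otimes C$ and $-\otimes D(A)$. By definition, $d_A\rtimes(-\otimes C)$ is the monad of the composite $\mathcal Z(\mathcal B)^{d_A}\to\mathcal Z(\mathcal B)\to\mathcal B$. The braided isomorphism $\Psi$ identifies this composite with $\mathcal Z(\mathcal B_A)\to\mathcal B$. Hence $d_A\rtimes(-\otimes C)\cong-\otimes D(A)$ as quasitriangular Hopf monads.
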